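\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\nfrk}{nfrk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathcal P}
\newcommand{\sq}[1]{\langle#1\rangle}
\newcommand{\restr}{\mathord{\upharpoonright}}
\renewcommand{\phi}{\varphi}

\title[Endomorphism Rings Modulo Free Groups]{Endomorphism Rings of
$\kappa$-Separable Abelian Groups Modulo Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be an uncountable cardinal for which some $\kappa$-free
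abelian group is not free.  We prove in ZFC that every ring with free
additive group is the endomorphism ring of a $\kappa$-separable group,
modulo the maps that factor through free groups.  In particular, some
non-free $\kappa$-separable group is not the direct sum of two
non-free subgroups.  If there is a non-free Whitehead group, then the
same rings are realized by Whitehead groups.
\end{abstract}

\maketitle

\section{Introduction}

A question of Irwin led Blass and Shelah \cite{bs} to prove that a
non-free, separable, torsion-free abelian group always contains
uncountably many non-free subgroups with pairwise zero intersections.
Their subgroups need not be direct summands.  This paper is about the
structural question behind that result.  If a group is not free but is
sufficiently close to being free, can the group itself be split into
two non-free pieces?  We show in ZFC that no degree of freeness or
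separability is enough.  In fact, at every level at which non-free
groups exist at all, their endomorphism rings can be prescribed,
modulo free groups.

\begin{conv}
Groups are abelian, and ``free'' means ``free abelian''.  Rings have
an identity element $1\neq0$.  Maps are written on the left.
\end{conv}

\begin{df}
Let $\kappa$ be an uncountable cardinal.  A group is
\emph{$\kappa$-free} if its subgroups of cardinality $<\kappa$ are
free.  It is \emph{$\kappa$-separable} if each subset of cardinality
$<\kappa$ lies in a free direct summand of cardinality $<\kappa$.  As
in \cite{bs}, the \emph{non-free rank} $\nfrk(G)$ of a torsion-free
group $G$ is the least rank of a direct summand that has a free
complement.  We write $\Pj(G)$ for the ideal of $\End(G)$ consisting
of the endomorphisms that factor through a free group.
\end{df}

\begin{thm}\label{main}
Let $\lambda$ be an uncountable regular cardinal and $A$ a non-free,
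$\lambda$-free group of cardinality $\lambda$.  Let $R$ be a ring
whose additive group is free, and let $\mu>|R|+\lambda$ be a strong
limit cardinal of cofinality $\lambda$.  Then there is a group $G$,
with $|G|=\nfrk(G)=2^\mu$, that has the following properties.
\begin{enumerate}
\item $G$ is $\lambda$-separable and $\lambda^+$-free.
\item $G$ is a faithful left $R$-module, and $\End(G)=R\oplus\Pj(G)$.
\item $\Ext(G,C)=0$ for every group $C$ such that $\Ext(A,C)=0$.
\end{enumerate}
\end{thm}

The theorem decides the question above for every $\kappa$.

\begin{cor}\label{equiv}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item Some $\kappa$-free group is not free.
\item Some non-free $\kappa$-separable group is not the direct sum of
  two non-free subgroups.
\item For every ring $R$ with free additive group, there are
  $\kappa$-separable groups $G$ of arbitrarily large non-free rank
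  with $\End(G)=R\oplus\Pj(G)$.
\end{enumerate}
\end{cor}

\begin{proof}
Given a group as in (1), let $A$ be a non-free subgroup of least
cardinality $\lambda$.  Then $\lambda\geq\kappa$, and $\lambda$ is
regular by the singular compactness theorem \cite{sing}.  Since
$\lambda$-separable groups are $\kappa$-separable, Theorem~\ref{main}
gives (3).  Next take $R=\Z$ in (3).  If $G=G_1\oplus G_2$, then one
of the two projections is zero modulo $\Pj(G)$.  The corresponding
summand embeds in a free group and is therefore free.  This gives (2),
and (2) trivially implies (1).
\end{proof}

Magidor and Shelah \cite{ms} proved that (1) holds for every $\kappa$
below the first fixed point of the aleph function.  So (2) and (3)
hold in ZFC for all these $\kappa$.  They also proved it consistent,
relative to large cardinals, that (1) fails at the fixed point.

Part (3) of the theorem yields a dichotomy for Whitehead groups, the
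groups $G$ with $\Ext(G,\Z)=0$.  Their subgroups are again Whitehead
groups, and the countable ones are free.  So a non-free Whitehead
group of least cardinality can serve as $A$.

\begin{cor}
Either all Whitehead groups are free, or for every ring $R$ with free
additive group there is an $\aleph_1$-separable Whitehead group $G$
with $\End(G)=R\oplus\Pj(G)$.  In the second case, some non-free
Whitehead group is not the direct sum of two non-free subgroups.
\end{cor}

Realization theorems of this kind were known in two settings.  In ZFC,
they were proved for separable groups by Dugas and G\"obel
\cite{dg-sep} (see also \cite{cg}) and for $\aleph_n$-free groups by
G\"obel, Herden, and Shelah \cite{ghs}.  Shelah \cite{quite} developed
black boxes for $\aleph_{\omega_1\cdot n}$-free groups; see also
\cite{ags} for recent work on representing rings as endomorphism
rings.  Under $V=L$ or diamond principles, there are realization
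theorems for strongly $\kappa$-free groups \cite{dg-free} and for
$\aleph_1$-separable groups \cite{thome,em}.  Eklof and Shelah
\cite{es} constructed $\aleph_1$-separable groups with pathological
decompositions in ZFC, but their method does not exclude additional
decompositions.  As far as we know, statement (2) of
Corollary~\ref{equiv} is new as a theorem of ZFC even for
$\kappa=\aleph_1$.

Two features of the theorem cannot be avoided.  First, one cannot
require $|G|=\lambda$.  Under the proper forcing axiom, every non-free
$\aleph_1$-separable group of cardinality $\aleph_1$ is the direct sum
of two non-free subgroups; see \cite{eklof} and
\cite[Chapter~VIII]{em}.  Second, the ideal $\Pj(G)$ cannot be
removed, even if one gives up separability.  It is consistent,
relative to large cardinals, that every non-zero
$\aleph_{\omega_1\cdot\omega}$-free group has a summand $\Z$
\cite{quite}.  On the other hand, the theorems that use diamond have a
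smaller ideal, consisting of maps with small image.  We do not obtain
that ideal, and we do not claim that $2^\mu$ is the least possible
cardinality.

Section~\ref{prelim} fixes notation.  In Section~\ref{taper} we turn
$A$ into a system of $\lambda$ linear equations that is unsolvable in
general but is solvable whenever fewer than $\lambda$ of its right
sides are non-zero.  The first property lets us destroy endomorphisms,
and the second protects the projections needed for separability.
Section~\ref{ladder} studies groups obtained by adjoining solutions to
many such systems, and Section~\ref{proof} proves Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

\begin{conv}
When an uncountable regular cardinal $\lambda$ is under discussion,
\emph{small} means ``of cardinality $<\lambda$'' and \emph{almost all}
means ``all but a small set of''.  We write $V^{(\beta)}$ for the
direct sum of copies of $V$ indexed by the ordinal $\beta$.  The map
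$\Sigma:V^{(\beta)}\to V$ adds up the coordinates, and, for
$\alpha<\beta$, the map $p_\alpha:V^{(\beta)}\to V^{(\alpha)}$ is the
projection.
\end{conv}

Subgroups of free groups are free, and $\Ext$ is right exact in each
variable.  Suppose $0\to D\to E\to Q\to0$ has class $e\in\Ext(Q,D)$
and $h:D\to V$ is a homomorphism.  Then $h$ extends to $E$ if and only
if $h_*e=0$.  In any case, $h$ extends to a map from $E$ to the
extension with class $h_*e$; this map induces the identity on $Q$ and
has the same kernel as $h$.  If $D$ is free, then every element of
$\Ext(E,V)$ is the pullback of an element of $\Ext(Q,V)$.

A \emph{filtration} of a group of cardinality $\lambda$ is a
continuous increasing $\lambda$-sequence of small subgroups whose
union is the whole group.  A non-free $\lambda$-free group $A$ of
cardinality $\lambda$ has a filtration by pure subgroups $A_\alpha$
such that $A_{\delta+1}/A_\delta$ is non-free for stationarily many
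$\delta$.  Conversely, no free group has a filtration with
stationarily many non-free successive quotients.  See
\cite[Section~2]{bs} or \cite{em}.

\begin{df}
We write $A'\preceq A$ if there is a homomorphism $A'\to A$, not
necessarily surjective, whose kernel is free.
\end{df}

This relation is transitive.  If $A'\preceq A$, then $A'$ is an
extension of a subgroup of $A$ by a free group.  So $A'$ inherits from
$A$ each of the following properties: being torsion-free, being
$\lambda$-free, and satisfying $\Ext(-,C)=0$.

\begin{la}\label{fix}
Let $G$ be $\lambda$-free, and suppose that each small subset of $G$
is fixed pointwise by an endomorphism with small image.  Then $G$ is
$\lambda$-separable.
\end{la}

\begin{proof}
Let $\pi$ have small image $H$, and let $H_0\subseteq H$ be its group
of fixed points.  The quotient $H/H_0\cong(1-\pi)(H)$ is free, so
there is a retraction $H\to H_0$.  Composing it with $\pi$, we get a
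retraction of $G$ onto the small free group $H_0$.
\end{proof}

\section{Tapered Groups}\label{taper}

In this section we replace $A$ by a group whose extension classes can
be spread out over $\lambda$ coordinates.  The new group is also
$\lambda$-separable.  That non-free $\lambda$-separable groups of
cardinality $\lambda$ exist under our hypothesis is a theorem of
Shelah \cite{sep}, but we need the additional property and so give a
direct argument.  Our use of cofinalities is modeled on the analysis
of $\lambda$-systems in \cite{reg}.

\subsection{Definition and examples}

\begin{df}
Let $\kappa$ be an infinite regular cardinal.  A group $Q$ is
\emph{$\kappa$-tapered} if, for every group $V$ and every
$e\in\Ext(Q,V)$, there is $e'\in\Ext(Q,V^{(\kappa)})$ such that
$\Sigma_*e'=e$ and $(p_\alpha)_*e'=0$ for all $\alpha<\kappa$.
\end{df}

\begin{la}\label{closure}
Direct sums and subgroups of $\kappa$-tapered groups are
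$\kappa$-tapered.  If $D\subseteq Q$ is free and $Q/D$ is
$\kappa$-tapered, then so is $Q$.  Every torsion-free group is
$\omega$-tapered.
\end{la}

\begin{proof}
For direct sums, work in each summand separately.  For subgroups and
for extensions by free groups, every class is a pullback from the
given tapered group.  It remains to treat $\Q$, since every
torsion-free group embeds in a direct sum of copies of $\Q$.

Present $\Q$ by generators $y_n$ and relators
$k_n=y_n-(n+1)y_{n+1}$.  A class $e$ is represented by a homomorphism
$f$ from the free group on the $k_n$ to $V$.  Let $f'(k_n)$ be
$f(k_n)$, placed in the $n$th coordinate of $V^{(\omega)}$.  Then
$\Sigma f'=f$.  The map $p_mf'$ extends to the free group on the
$y_n$: send $y_n$ to $0$ for $n\geq m$, and solve backward for the
other values.
\end{proof}

\subsection{Layerings}

\begin{df}
Let $\lambda$ be uncountable and regular.  A \emph{layering} consists
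of the following data.
\begin{itemize}
\item Small free groups $D^\alpha$ for $\alpha<\lambda$.  We put
  $D_\gamma=\bigoplus_{\alpha<\gamma}D^\alpha$ and $D=D_\lambda$.
\item A stationary set $S\subseteq\lambda$ of limit ordinals.
\item For each $\delta\in S$, a small, torsion-free, non-free group
  $Q_\delta$ and a class $e_\delta\in\Ext(Q_\delta,D_\delta)$.
\end{itemize}
The \emph{group of the layering} is the extension of
$\bigoplus_{\delta\in S}Q_\delta$ by $D$ determined by the classes
$e_\delta$.
\end{df}

Thus this group $L$ is generated by $D$ and the extensions $E_\delta$
of $Q_\delta$ by $D_\delta$.  The subgroups
\[
L_\gamma=D_\gamma+\sum_{\delta\in S\cap\gamma}E_\delta
\]
form a filtration of $L$.  The quotient $L_{\gamma+1}/L_\gamma$ is
$D^\gamma\oplus Q_\gamma$ for $\gamma\in S$ and is $D^\gamma$
otherwise.  In particular, $L$ is not free.

We can \emph{refine} a layering as follows.  Shrink $S$ to a
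stationary subset, replace each remaining $Q_\delta$ by a small
non-free group $Q'_\delta\preceq Q_\delta$, and pull $e_\delta$ back
to $Q'_\delta$.  The group $L'$ of the new layering maps to $L$, and
the kernel is the direct sum of the kernels of the maps
$Q'_\delta\to Q_\delta$.  So $L'\preceq L$.

\begin{la}\label{layer}
If $A$ is non-free, $\lambda$-free, and of cardinality $\lambda$, then
there is a layering whose group $L$ satisfies $L\preceq A$.
\end{la}

\begin{proof}
Choose a filtration $(A_\alpha)$ by pure subgroups such that the set
$S$ of limit ordinals $\delta$ with $Q_\delta=A_{\delta+1}/A_\delta$
non-free is stationary.  Put $D^\alpha=A_\alpha$, and let $u:D\to A$
be the sum of the inclusions.  For $\delta\in S$ it maps $D_\delta$
onto $A_\delta$.  So we can choose $e_\delta$ such that $u_*e_\delta$
is the class of $0\to A_\delta\to A_{\delta+1}\to Q_\delta\to0$.  Then
$u$ extends to $L$, mapping $E_\delta$ into $A_{\delta+1}$ and
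inducing the identity on $Q_\delta$.

Let $N$ be the kernel of this extension.  Since $u$ maps
$L_\gamma+D^\gamma$ into $A_\gamma$, an element of
$N\cap L_{\gamma+1}$ has zero component in $Q_\gamma$ when
$\gamma\in S$.  So, for every $\gamma$, the quotient
$(N\cap L_{\gamma+1})/(N\cap L_\gamma)$ embeds in $D^\gamma$ and is
free.  Hence $N$ is free.
\end{proof}

\subsection{Existence of tapered groups}

The next two statements are proved together.

\begin{prop}\label{tapered}
Let $\lambda$ be uncountable and regular, and let $A$ be non-free,
$\lambda$-free, and of cardinality $\lambda$.  There is a non-free
group $B\preceq A$ of cardinality $\lambda$ that is $\lambda$-tapered
and $\lambda$-separable.
\end{prop}

\begin{la}\label{dich}
Let $Q$ be torsion-free and not free.  Let $\kappa$ be an infinite
regular cardinal, $V=\bigcup_{\rho<\kappa}V_\rho$ an increasing union
of groups, and $e\in\Ext(Q,V)$.  There are a non-free group $Q'$ with
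$|Q'|\leq|Q|$ and a map $u:Q'\to Q$ with free kernel such that
\begin{itemize}
\item[(a)] $Q'$ is $\kappa$-tapered, or
\item[(b)] $u^*e$ comes from $\Ext(Q',V_\rho)$ for some $\rho<\kappa$.
\end{itemize}
\end{la}

The induction is on cardinality.  The proposition at $\lambda$ uses
the lemma for groups of cardinality $<\lambda$.  The lemma for $Q$
uses itself for smaller groups and the proposition at cardinals
$\leq|Q|$.

\begin{proof}[Proof of Lemma~\ref{dich}]
By Lemma~\ref{closure} we may assume that $\kappa$ is uncountable.
Replace $Q$ by a non-free subgroup of least cardinality $\lambda$.  By
singular compactness, $\lambda$ is regular.

If $\lambda<\kappa$, then $e$ is represented by a map into $V$ from a
group of at most $\lambda$ relators.  Its image lies in some $V_\rho$,
so (b) holds.  If $\lambda=\kappa$, then Proposition~\ref{tapered}
gives (a).

Suppose $\lambda>\kappa$.  By Lemma~\ref{layer}, we may replace $Q$ by
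the group of a layering and $e$ by its pullback.  As $D$ is free, $e$
is the pullback of a family of classes $c_\delta\in\Ext(Q_\delta,V)$.
Apply the induction hypothesis to each $Q_\delta$ and $c_\delta$,
obtaining $Q'_\delta$.  Since $\kappa<\lambda$, there is a stationary
set of $\delta$ on which either (a) always holds or (b) always holds
with the same $\rho$.  Refine the layering accordingly, and let $Q'$
be its group.  In the first case $Q'$ is $\kappa$-tapered by
Lemma~\ref{closure}.  In the second case the pullback of $e$ comes
from $\Ext(Q',V_\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tapered}]
Start with the layering from Lemma~\ref{layer}.  We first arrange that
every $Q_\delta$ is $\cf(\delta)$-tapered.  Apply Lemma~\ref{dich} to
$Q_\delta$ and $e_\delta$, with $\kappa=\cf(\delta)$, writing
$D_\delta$ as the union of the $D_\gamma$ along a cofinal sequence in
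$\delta$.  If (a) holds for stationarily many $\delta$, a refinement
does what we want.  Otherwise, by Fodor's theorem, there is a
refinement in which all the $e_\delta$ come from
$\Ext(Q_\delta,D_\gamma)$ for a single $\gamma<\lambda$.  Now re-index
the pairs $(Q_\delta,e_\delta)$ by the ordinals of cofinality $\omega$
between $\gamma$ and $\lambda$.  This gives another layering of the
same group, and it has the desired property by Lemma~\ref{closure}.

Let $L\preceq A$ be the group of this layering.  We form a new
layering, with the same $S$ and $Q_\delta$, on the free group
$\tilde D=D^{(\lambda)}$.  Put the $\beta$th copy of $D^\alpha$ into
the layer $\tilde D^{\max(\alpha,\beta)}$, so that
$\tilde D_\delta=(D_\delta)^{(\delta)}$.  For $\delta\in S$, use the
tapering of $Q_\delta$, with the coordinates placed along a cofinal
sequence in $\delta$, to choose
$\tilde e_\delta\in\Ext(Q_\delta,\tilde D_\delta)$ such that
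\[
\Sigma_*\tilde e_\delta=e_\delta\qquad\text{and}\qquad
(p_\gamma)_*\tilde e_\delta=0\quad\text{for all }\gamma<\delta.
\]
Let $B$ be the group of the new layering, with its subgroups
$\tilde E_\delta$ and $B_\gamma$.  The map $\Sigma:\tilde D\to D$
extends to a map $B\to L$ with kernel inside $\tilde D$.  So
$B\preceq A$.  Thus $B$ is $\lambda$-free, non-free, and of
cardinality $\lambda$.

Let $\gamma\in\lambda\setminus S$, and consider the coordinate
projection $\tilde D\to\tilde D_\gamma$.  For $\delta\in S$ above
$\gamma$, its restriction to $\tilde D_\delta$ factors through
$p_\gamma$.  So it annihilates $\tilde e_\delta$ and extends to a map
$\tilde E_\delta\to\tilde D_\gamma$.  Using the identity on
$\tilde E_\delta$ for $\delta<\gamma$, we obtain a retraction
$r_\gamma:B\to B_\gamma$.  Such $\gamma$ are unbounded in $\lambda$,
so $B$ is $\lambda$-separable.

Finally, let $e\in\Ext(B,V)$.  It is the pullback of a family of
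classes $c_\delta\in\Ext(Q_\delta,V)$.  Place $c_\delta$ in the
$\delta$th coordinate of $V^{(\lambda)}$, and let
$e'\in\Ext(B,V^{(\lambda)})$ be the pullback of the resulting family.
Then $\Sigma_*e'=e$.  For $\gamma\notin S$, the class $(p_\gamma)_*e'$
is a pullback along the natural map
$B\to\bigoplus_{\delta\in S\cap\gamma}Q_\delta$.  This map factors
through $r_\gamma$, as one sees on $\tilde D$ and on each
$\tilde E_\delta$.  Since $B_\gamma$ is free, $(p_\gamma)_*e'=0$.
Every $p_\alpha$ factors through such a $p_\gamma$, so $B$ is
$\lambda$-tapered.
\end{proof}

\subsection{A system of equations}

For the rest of the paper, fix $\lambda$ and $A$ as in
Theorem~\ref{main} and $B$ as in Proposition~\ref{tapered}.

\begin{la}\label{pair}
There are a free group $F$ and a subgroup $K$ with basis
$(k_i:i<\lambda)$ such that $F/K\cong B$ and the following hold.
\begin{enumerate}
\item If a homomorphism $c:K\to V$ vanishes on almost all $k_i$, then
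  it extends to a homomorphism $F\to V$ with small image.
\item For no integer $n\neq0$ does the map $k\mapsto nk$ extend to a
  homomorphism $F\to K$.
\end{enumerate}
\end{la}

\begin{proof}
Take a free presentation $0\to K_0\to F_0\to B\to0$ with
$|F_0|=\lambda$, and let $e$ be its class.  Put $K=K_0^{(\lambda)}$,
with the basis obtained from a basis of $K_0$.  Let
$0\to K\to F\to B\to0$ represent the class $e'$ given by tapering.
The map $\Sigma$ extends to a map $F\to F_0$ with kernel inside $K$,
so $F$ is free.

If $c$ is as in (1), then $c=cp_\alpha$ for some $\alpha<\lambda$.
Since $p_\alpha$ extends to a map $F\to K_0^{(\alpha)}$, we can extend
$c$ without enlarging its image, which is small.

If $s$ were an extension as in (2), then $y\mapsto ny-s(y)$ would
induce a map $B\to F$ whose composite with $F\to B$ is multiplication
by $n$.  So $B$ would embed in $F$ and would be free.
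\end{proof}

We fix $F$, $K$, and $(k_i)$ as well.

\begin{df}
A homomorphism $c:K\to V$ is \emph{solvable in} $V$ if it extends to a
homomorphism $F\to V$, which we call a \emph{solution}.  We write
$c=^*c'$ if $c(k_i)=c'(k_i)$ for almost all $i$.
\end{df}

The solvable maps form a group.  By Lemma~\ref{pair}(1), if $c$ is
solvable and $c'=^*c$, then $c'$ is solvable, and any solution of $c$
differs from some solution of $c'$ by a map with small image.

\begin{la}\label{free-unsolv}
Let $(w_\xi:\xi<\lambda)$ be distinct elements of a free group $W$.
There are indices $a_i,b_i$ \textup{(}$i<\lambda$\textup{)}, all
distinct, with the following property.  For no homomorphism $s:F\to W$
do the elements $s(k_i)-(w_{a_i}-w_{b_i})$ all lie in one small
subgroup of $W$.
\end{la}

\begin{proof}
Fix a basis of $W$.  By the $\Delta$-system lemma, we may pass to a
subfamily of size $\lambda$ and assume that each $w_\xi$ involves a
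basis element that occurs in no other member of the family.  We may
also assume that its coefficient is always the same integer $n\neq0$.
Choose distinct indices $a_i,b_i$ in this subfamily.  Let $\pi:W\to K$
send the basis element chosen for $a_i$ to $k_i$ and all other basis
elements to $0$.  Then $\pi(w_{a_i}-w_{b_i})=nk_i$.

Suppose $s$ and a small subgroup $W_0$ violate the conclusion.  Choose
a small $T\subseteq\lambda$ with $\pi(W_0)\subseteq\sq{k_i:i\in T}$,
and let $q:K\to K$ annihilate $k_i$ for $i\in T$ and fix the other
$k_i$.  Then $q\pi s$ is a solution of $nq$.  Since
$nq=^*n\cdot\mathrm{id}_K$, this contradicts Lemma~\ref{pair}(2).
\end{proof}

\section{Groups Defined by Ladders}\label{ladder}

Throughout this section, $D$ is a free group with basis $I$.  The
\emph{support} of an element of $D$ is the set of basis elements that
occur in it.

\subsection{Ladder systems and separability}

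\begin{df}
A \emph{ladder} is a homomorphism $f:K\to D$, together with distinct
elements $p_i\in I$ for $i<\lambda$, called its \emph{pivots}, such
that
\begin{itemize}
\item each element of $I$ occurs in $f(k_i)$ for only a small set of
  indices $i$, and
\item the coefficient of $p_i$ in $f(k_j)$ is $1$ if $i=j$ and $0$
  otherwise.
\end{itemize}
We write $\supp f$ for the union of the supports of the $f(k_i)$.  A
\emph{ladder system} is a sequence $(f_\nu:\nu<\tau)$ of ladders, with
pivot sets $P_\nu$, such that $\supp f_\nu\cap P_{\nu'}$ is small
whenever $\nu<\nu'$.
\end{df}

In particular, the intersection of the pivot sets of two different
ladders in a system is small.

The \emph{group of the system} is obtained from $D$ by freely
adjoining a solution to each $f_\nu$.  That is, we take the direct sum
of $D$ and copies $F_\nu$ of $F$, and we identify $k\in K\subseteq
F_\nu$ with $f_\nu(k)$.  Call this group $G$.  It contains $D$ and
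each $F_\nu$, and $G/D=\bigoplus_{\nu<\tau}B$.  For $J\subseteq\tau$,
the subgroup
\[
G_J=D+\sum_{\nu\in J}F_\nu
\]
is the group of the subsystem indexed by $J$.  To extend a
homomorphism $h:D\to V$ to $G_J$ is the same as to choose a solution
of $hf_\nu$ for every $\nu\in J$.  We fix a ladder system and its
group $G$ for the rest of this section.

\begin{la}\label{separable}
$G$ is $\lambda$-separable.
\end{la}

\begin{proof}
The group $G/D$ is a direct sum of copies of $B$, so it is
$\lambda$-separable.  As $G\preceq G/D$, the group $G$ is
$\lambda$-free.

Let $Z\subseteq G$ be small.  Project $G/D$ onto a small free summand
containing the image of $Z$, and lift that summand to $G$.  This gives
an endomorphism $\psi$ of $G$, with small image, such that
$(1-\psi)(Z)\subseteq D$.  Choose a small $Y\subseteq I$ with
$(1-\psi)(Z)\subseteq\sq Y$.  The coordinate projection $D\to\sq Y$
annihilates almost all $f_\nu(k_i)$, for each $\nu$, so it extends to
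a map $\pi:G\to\sq Y$.  Then $\psi+\pi(1-\psi)$ has small image and
fixes $Z$.  Apply Lemma~\ref{fix}.
\end{proof}

\subsection{Prescribing values on ladders}

The next lemma says that any $\lambda$ of the ladders are independent
once initial segments are ignored.

\begin{la}\label{prescribe}
Let $J\subseteq\tau$ with $|J|\leq\lambda$.  Let $\mathcal Y$ be a
family of at most $\lambda$ subsets of $I$ such that $Y\cap P_\nu$ is
small for all $Y\in\mathcal Y$ and $\nu\in J$, and let
$Y_0\in\mathcal Y$.  Given homomorphisms $h_0:D\to V$ and
$c_\nu:K\to V$ for $\nu\in J$, there is a homomorphism $h:D\to V$ such
that
\begin{itemize}
\item $hf_\nu=^*c_\nu$ for every $\nu\in J$,
\item $h$ agrees with $h_0$ on $Y_0$, and
\item $h$ agrees with $h_0$ on almost all elements of each
  $Y\in\mathcal Y$.
\end{itemize}
\end{la}

\begin{proof}
List $J$ without repetitions as $(\nu_j)$, and list $\mathcal Y$ as
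$(Y_j)$ beginning with $Y_0$; both lists have length at most
$\lambda$.  Write $f^j$ for $f_{\nu_j}$ and $p^j_i$ for its pivots.
Express $\bigcup_j\supp f^j$ as the union of a continuous increasing
sequence $(I_\delta:\delta<\lambda)$ of small sets.  By the
definitions and the regularity of $\lambda$, there is a club $C$ of
non-zero limit ordinals $\delta$ such that the following hold for all
$j,j'<\delta$ for which they make sense.
\begin{enumerate}
\item[(a)] The support of $f^j(k_i)$ is included in $I_\delta$ if
  $i<\delta$ and is disjoint from $I_\delta$ if $i\geq\delta$.
\item[(b)] If $\nu_j<\nu_{j'}$, then
  $\supp f^j\cap P_{\nu_{j'}}\subseteq I_\delta$.
\item[(c)] $Y_{j'}\cap P_{\nu_j}\subseteq I_\delta$.
\end{enumerate}

Call a pair $(j,i)$ \emph{active} if some $\delta\in C$ satisfies
$j<\delta\leq i$, and call the largest such $\delta$ its \emph{level}.
For each $j$, almost all pairs $(j,i)$ are active.  If $(j,i)$ has
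level $\delta$ and $\delta'$ is the next element of $C$, then by (a)
the support of $f^j(k_i)$ lies in $I_{\delta'}\setminus I_\delta$.

Suppose $(j,i)$ and $(j',i')$ are active and $p^{j'}_{i'}$ occurs in
$f^j(k_i)$.  Since it also occurs in $f^{j'}(k_{i'})$, the two pairs
have the same level $\delta$, and $p^{j'}_{i'}\notin I_\delta$.  By
(b), either $\nu_{j'}<\nu_j$ or $j'=j$, and in the latter case $i'=i$.
It follows that different active pairs have different pivots.  It also
follows that we can define $h$ as follows.  On the elements of $I$
that are not pivots of active pairs, let $h$ agree with $h_0$.  Then,
by recursion on $\nu_j$, define $h(p^j_i)$ for active $(j,i)$ so that
$hf^j(k_i)=c_{\nu_j}(k_i)$.

It remains to count the pivots of active pairs in $Y_{j'}$.  By (c),
such a pair has level at most $j'$.  There are fewer than $\lambda$
such pairs, and there are none when $j'=0$.
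\end{proof}

\begin{cor}\label{plusfree}
$G$ is $\lambda^+$-free.
\end{cor}

\begin{proof}
It suffices to show that $G_J$ is free when $|J|\leq\lambda$.  Apply
the lemma with $\mathcal Y=\{\varnothing\}$ and
$V=\bigoplus_{\nu\in J}K$, taking $c_\nu$ to be the inclusion of the
$\nu$th summand.  Each $hf_\nu-c_\nu$ is solvable in $V$.  So $h$
extends to a map $G_J\to\bigoplus_{\nu\in J}F$ that induces the
identity on $\bigoplus_{\nu\in J}B$.  Its kernel lies in $D$ and its
image lies in a free group, so $G_J$ is free.
\end{proof}

\begin{cor}\label{smallproj}
If $\psi\in\End(G)$ and $\psi(D)$ is small, then $\psi\in\Pj(G)$.
\end{cor}

\begin{proof}
Let $\pi$ project $G$ onto a small free summand containing $\psi(D)$.
Then $\pi\psi\in\Pj(G)$.  The map $(1-\pi)\psi$ vanishes on $D$, so it
factors through $\bigoplus_{\nu<\tau}B$.  Each copy of $B$ has a free
image in $G$, by Corollary~\ref{plusfree}.  So $(1-\pi)\psi$ factors
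through the external direct sum of these images, which is free.
\end{proof}

\subsection{Unsolvable systems}

We need to produce unsolvable maps and to keep them unsolvable as more
ladders are added.  We begin with the second task.

Let $\beta\leq\tau$ and $c:K\to G_\beta$.  A set $Y\subseteq I$ of
cardinality at most $\lambda$ is a \emph{carrier of $c$ in $G_\beta$}
if there is $J_0\subseteq\beta$, of cardinality at most $\lambda$,
such that
\[
c(K)\subseteq\sq Y+\sum_{\nu\in J_0}F_\nu\qquad\text{and}\qquad
\supp f_\nu\subseteq Y\text{ for all }\nu\in J_0.
\]
Every such $c$ has a carrier.

\begin{la}\label{persist}
Let $Y$ be a carrier of $c$ in $G_\beta$, and suppose $Y\cap P_\nu$ is
small for all $\nu\geq\beta$.  If $c$ is solvable in $G$, then it is
solvable in $G_\beta$.
\end{la}

\begin{proof}
A solution takes values in $G_{J_1\cup J_2}$ for some sets of
cardinality at most $\lambda$ with $J_0\subseteq J_1\subseteq\beta$
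and $J_2\subseteq\tau\setminus\beta$.  Apply Lemma~\ref{prescribe} to
$J_2$, with $c_\nu=0$ and with $h_0$ the identity of $D$.  Take
$Y_0=Y$, and let $\mathcal Y$ consist of $Y$ and the sets
$\supp f_\nu$ for $\nu\in J_1$.

We get $hf_\nu=f_\nu$ for $\nu\in J_0$ and $hf_\nu=^*0$ for
$\nu\in J_2$.  For $\nu\in J_1$ we get $hf_\nu=^*f_\nu$, because $h$
moves only a small subset of $\supp f_\nu$, and each element of that
subset occurs in fewer than $\lambda$ of the $f_\nu(k_i)$.  So $h$
extends to a map $G_{J_1\cup J_2}\to G_\beta$ that fixes $Y$ and each
$F_\nu$ with $\nu\in J_0$.  It fixes $c(K)$ and hence carries the
given solution to a solution in $G_\beta$.
\end{proof}

The following lemma is the main step in controlling endomorphisms
whose images have only $\lambda$ elements.  It shows that every such
image supports an unsolvable map, however the ladders were chosen.

\begin{la}\label{survive}
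Let $(z_\xi:\xi<\lambda)$ be distinct elements of $G$.  There are
indices $a_i,b_i$ \textup{(}$i<\lambda$\textup{)}, all distinct, such
that the map $k_i\mapsto z_{a_i}-z_{b_i}$ is not solvable in $G$.
\end{la}

\begin{proof}
Each $z_\xi+D$ has finitely many non-zero components in
$\bigoplus_{\nu<\tau}B$.  By the $\Delta$-system lemma, we may pass to
a subfamily of size $\lambda$ for which one of two cases holds.

\emph{Case 1: Each $z_\xi+D$ has a non-zero component at an index
$\nu_\xi$ where all the other members of the family have zero
component.}  As $B$ is $\lambda$-separable, some $t_\xi:B\to\Z$ is
non-zero on that component.  We may assume that the value is always
the same integer $n$.  Choose any distinct $a_i,b_i$ in the subfamily.
Map $G/D$ to $K$ by $b\mapsto t_{a_i}(b)k_i$ on the summand with index
$\nu_{a_i}$ and by zero on the other summands.  This sends
$z_{a_i}-z_{b_i}$ to $nk_i$, and Lemma~\ref{pair}(2) applies.

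\emph{Case 2: All the $z_\xi$ lie in $G_{J_0}$ for some finite $J_0$.}
Write
\begin{equation}\label{decomp}
z_\xi=w_\xi+\sum_{\nu\in J_0}y_{\xi,\nu},\qquad
w_\xi\in D,\quad y_{\xi,\nu}\in F_\nu,
\end{equation}
and let $Y$ be the union of the supports of the $w_\xi$.  Let
$\beta\leq\tau$ be least such that $Y\cap P_\nu$ is small for all
$\nu\geq\beta$.  Choose the subfamily of size $\lambda$, the finite
set $J_0$, and the decompositions \eqref{decomp} so as to minimize
$\beta$.  We claim that $\beta=0$.

Passing to a subfamily cannot increase $\beta$.  So we may assume that
the supports of the $w_\xi$ all have the same size $m$, and we list
them as $u_1(\xi),\dots,u_m(\xi)$.  For $l=1,\dots,m$ in turn, if some
$P_\nu$ contains $u_l(\xi)$ for $\lambda$ of the remaining indices
$\xi$, choose such a $\nu$ and keep only these indices.  Since
different pivot sets have small intersection, $Y\cap P_\nu$ is now
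small for every $\nu$ other than the finitely many chosen ones.

If $\beta>0$, there is therefore a largest $\gamma$ such that
$Y\cap P_\gamma$ is not small, and $\gamma<\beta$.  Subtract from each
$w_\xi$ the element of $f_\gamma(K)$ that has the same coefficients on
$P_\gamma$.  That element lies in $F_\gamma$, so we obtain new
decompositions \eqref{decomp}, with $\gamma$ added to $J_0$.  The new
$Y$ is included in $(Y\cup\supp f_\gamma)\setminus P_\gamma$.  This
set has small intersection with $P_\nu$ for all $\nu\geq\gamma$,
contrary to the minimality of $\beta$.  The claim is proved.

Now let $W$ be the external direct sum
$\sq Y\oplus\bigoplus_{\nu\in J_0}F_\nu$.  It is free, and the
decompositions \eqref{decomp} give distinct elements
$\tilde z_\xi\in W$.  Choose $a_i,b_i$ for these elements by
Lemma~\ref{free-unsolv}.  Suppose that $k_i\mapsto z_{a_i}-z_{b_i}$
has a solution $s:F\to G_J$, where $J_0\subseteq J$ and
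$|J|\leq\lambda$.

Apply Lemma~\ref{prescribe} with $V=W$ and $\mathcal Y=\{Y\}$, taking
$h_0$ to be the projection of $D$ onto $\sq Y$.  For $\nu\in J_0$ let
$c_\nu$ be the inclusion of $K$ in the summand $F_\nu$ of $W$, and for
the other $\nu\in J$ let $c_\nu=0$.  The resulting $h$ extends to
$G_J$ in such a way that, on $F_\nu$ for $\nu\in J_0$, it differs from
the inclusion in $W$ by a map with small image.  So the elements
$h(z_\xi)-\tilde z_\xi$ all lie in one small subgroup of $W$.  Then
$hs$ contradicts the choice of the $a_i$ and $b_i$.
\end{proof}

\section{Proof of the Realization Theorem}\label{proof}

We shall choose ladders one at a time, each of them making some system
unsolvable that an unwanted endomorphism would have to solve.  This is
the usual strategy for realizing rings, as in \cite{dg-free,cg}.  No
black box is needed, because a tree with $\mu$ nodes has enough
branches for a direct diagonalization.  Trees are used in a similar
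way in \cite{saroch}.

\subsection{Notation and bookkeeping}

Let $R$ and $\mu$ be as in Theorem~\ref{main}, and put $\chi=2^\mu$.
Since $\mu$ is a strong limit cardinal of cofinality $\lambda<\mu$, we
have
\[
\mu^{<\lambda}=\mu,\qquad 2^\lambda<\mu,\qquad
\mu^\lambda=\chi=\chi^\mu,\qquad \cf(\chi)>\mu.
\]

Let $D$ be a free left $R$-module with a basis $X$ of cardinality
$\chi$.  Fix a well-ordered basis $\Omega$ of the additive group of
$R$.  Then $I=\{bx:b\in\Omega,\ x\in X\}$ is a basis of the group $D$.
The \emph{$X$-support} of an element or subset of $D$ is the set of
those $x\in X$ that occur in it with a non-zero coefficient from $R$.

An \emph{$R$-ladder} is a group homomorphism $f:K\to D$, together with
distinct \emph{pivots} $x_i\in X$, that satisfies the definition of a
ladder with $X$ in place of $I$ and with coefficients in $R$.  For
each $b\in\Omega$, the map $bf$ is then a ladder with pivots $bx_i$.
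For $b\neq b'$, no pivot of $b'f$ lies in $\supp(bf)$.

At each stage $\beta<\chi$ we shall define a set $Y_\beta\subseteq X$
of cardinality at most $\lambda$ and possibly an $R$-ladder $f_\beta$.
An $R$-ladder is \emph{admissible at $\beta$} if its set of pivots has
small intersection with every $Y_\gamma$ for $\gamma<\beta$.  Each
$f_\beta$ will be admissible at $\beta$, and the $X$-support of its
image will be included in $Y_\beta$.  Consequently the ladders
$bf_\beta$, ordered first by $\beta$ and then by $b$, will form a
ladder system.

Let $G^\beta$ be the group of the part of this system chosen before
stage $\beta$, and let $G=\bigcup_{\beta<\chi}G^\beta$.  If $f$ is
admissible at $\beta$, let $G^\beta[f]$ be the group obtained by also
using the ladders $bf$.  It is the result of adjoining $R\otimes F$ to
$G^\beta$ and identifying $r\otimes k$ with $rf(k)$.  So all these
groups are left $R$-modules of cardinality $\chi$, and $f$ has the
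solution $y\mapsto1\otimes y$ in $G^\beta[f]$.  The action of $R$ is
faithful, and we regard $R$ as a subring of $\End(G)$.

A \emph{task} is a homomorphism into some $G^\beta$ from a subgroup of
$D$ of cardinality at most $\mu$.  There are $\chi^\mu=\chi$ tasks for
each $\beta$.  Enumerate them as soon as $G^\beta$ has been built, and
use a function $\chi\to\chi\times\chi$ that takes every value
unboundedly often.  In this way we arrange that every task is
considered at some stage $\beta$ at which its values lie in $G^\beta$.
Since $\cf(\chi)>\mu$, every homomorphism into $G$ from a subgroup of
$D$ of cardinality at most $\mu$ is a task.

\subsection{The construction}

Suppose the task $\psi$ is considered at stage $\beta$.  Say that an
$R$-ladder $f$ \emph{defeats} $\psi$ if it is admissible at $\beta$,
its image lies in the domain of $\psi$, and $\psi f$ is not solvable
in $G^\beta[f]$.

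If there is such an $f$, choose one as $f_\beta$.  Let $Y_\beta$ be
the union of the $X$-supports of $f_\beta(K)$ and of a carrier of
$\psi f_\beta$ in $G^{\beta+1}$.  If there is no such $f$, or if no
task is considered, choose no ladder and put $Y_\beta=\varnothing$.
This completes the definition of $G$.

\begin{la}\label{defeat}
If the task considered at stage $\beta$ extends to an endomorphism of
$G$, then no $R$-ladder defeats it.
\end{la}

\begin{proof}
Otherwise $f_\beta$ defeats the task $\psi$.  All later ladders are
admissible, so their pivot sets have small intersection with the
chosen carrier of $\psi f_\beta$.  By Lemma~\ref{persist},
$\psi f_\beta$ is not solvable in $G$.  But $f_\beta$ is solvable in
$G$, and an endomorphism extending $\psi$ would carry a solution of
$f_\beta$ to a solution of $\psi f_\beta$.
\end{proof}

By Lemma~\ref{separable} and Corollary~\ref{plusfree}, $G$ satisfies
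part (1) of Theorem~\ref{main}.  It satisfies part (3) because $D$ is
free and $G/D$ is a direct sum of copies of $B\preceq A$.

\subsection{The endomorphisms of $G$}

For $X'\subseteq X$, write $RX'$ for the submodule generated by $X'$.
Call $\psi\in\End(G)$ \emph{negligible} if there is a small
$X_0\subseteq X$ such that $\psi(R(X\setminus X_0))$ is small.

\begin{la}\label{negl}
Negligible endomorphisms belong to $\Pj(G)$.
\end{la}

\begin{proof}
The projection $D\to RX_0$ annihilates almost all entries of each
ladder $bf_\beta$.  So it extends to a map $\pi$ from $G$ to the free
group $RX_0$.  Then $\psi\pi\in\Pj(G)$, and $\psi(1-\pi)\in\Pj(G)$ by
Corollary~\ref{smallproj}.
\end{proof}

\begin{la}\label{homog}
For every $\phi\in\End(G)$, there are $r\in R$ and a set
$X'\subseteq X$ of cardinality $\mu^+$ such that $\psi=\phi-r$
satisfies one of the following.
\begin{enumerate}
\item[(a)] For each $x\in X'$, there is a summand $B$ of $G/D$ in
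  which $\psi(x)+D$ has a non-zero component and $\psi(y)+D$ has zero
  component for all other $y\in X'$.
\item[(b)] There is $z\in G$ such that $\psi(x)=z+w_x$ for all
  $x\in X'$, where the $w_x$ are non-zero elements of $D$ whose
  $X$-supports are disjoint from each other and from $X'$.
\item[(c)] $\psi$ is constant on $X'$.
\end{enumerate}
\end{la}

\begin{proof}
Take $\mu^+$ elements $x\in X$, and apply the $\Delta$-system lemma to
the finite sets of summands in which $\phi(x)+D$ has non-zero
components.  If $\mu^+$ of these sets are larger than the root, then
(a) holds with $r=0$.  Otherwise, since $|B|<\mu$, we can find $\mu^+$
elements $x$ for which $\phi(x)$ lies in a single coset $z_0+D$.

Apply the $\Delta$-system lemma again, to the sets consisting of $x$
and the $X$-support of $\phi(x)-z_0$.  Discard those $x$ that lie in
the root.  Since $|R|<\mu$, we may assume that the coefficients of
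$\phi(x)-z_0$ on the root do not depend on $x$, and that its
coefficient at $x$ is always the same $r$.  Then $\phi(x)=z+rx+w_x$,
where $z$ is fixed and the $X$-supports of the $w_x$ are as in (b).
Either $\mu^+$ of the $w_x$ are non-zero or $\mu^+$ of them are zero.
\end{proof}

\begin{la}\label{scalar}
For every $\phi\in\End(G)$, there is $r\in R$ such that $\phi-r$ is
negligible.
\end{la}

\begin{proof}
Let $r$, $\psi$, and $X'$ be as in Lemma~\ref{homog}, and suppose that
$\psi$ is not negligible.  We shall find a restriction of $\psi$ that
is defeated, contrary to Lemma~\ref{defeat}.

We first make some choices according to the three cases, shrinking
$X'$ as needed without changing its cardinality.

In case (a), for each $x\in X'$, choose a homomorphism $t_x:B\to\Z$
that is non-zero on the distinguished component of $\psi(x)+D$.  We
may assume that the value is always the same integer $n$.  Put $g=0$.

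In case (b), for each $x\in X'$, choose $u_x\in I$ in the support of
$w_x$.  We may assume that its coefficient is always the same integer
$n$.  Again put $g=0$.

In case (c), use the fact that $\psi$ is not negligible to choose
recursively elements $v_\xi\in I$, for $\xi<\lambda$, with disjoint
$X$-supports and with distinct values $\psi(v_\xi)$.  Remove their
$X$-supports from $X'$.  By Lemma~\ref{survive}, there are distinct
indices $a_i,b_i$ such that, for the map $g:K\to D$ given by
$g(k_i)=v_{a_i}-v_{b_i}$, the composite $\psi g$ is not solvable in
$G$.

In all three cases, choose elements $x_t,x'_t\in X'$, all distinct,
indexed by the sequences $t\in{}^{<\lambda}\mu$.  For
$\eta\in{}^\lambda\mu$, define
\[
f^\eta(k_i)=x_{\eta\restr i}-x'_{\eta\restr i}+g(k_i).
\]
This is an $R$-ladder with pivots $x_{\eta\restr i}$.  The restriction
of $\psi$ to the subgroup generated by $g(K)$ and all the $x_t$ and
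$x'_t$ is a task.  Let $\beta$ be a stage at which it is considered,
so that its values lie in $G^\beta$.

Let $U_t\subseteq X$ consist of $x_t$ and, in case (b), the single
element in the $X$-support of $u_{x_t}$.  The sets $U_t$ are pairwise
disjoint.  Put $U^\eta=\bigcup_{i<\lambda}U_{\eta\restr i}$.  A set
$Y\subseteq X$ of cardinality at most $\lambda$ meets at most
$\lambda$ of the $U_t$.  If $Y\cap U^\eta$ is not small, then $\eta$
is a union of some of the corresponding sequences $t$.  So this
happens for at most $2^\lambda$ sequences $\eta$.  There are $\chi$
sequences in all, and $|\beta|+2^\lambda<\chi$.  We can therefore
choose $\eta$ such that $U^\eta$ has small intersection with every
$Y_\gamma$ for $\gamma<\beta$ and also with the $X$-support of a fixed
carrier of $\psi g$ in $G^\beta$.

The ladder $f=f^\eta$ is admissible at $\beta$.  We check that
$\psi f$ is not solvable in $G^\beta[f]$.

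In case (a), map $G^\beta[f]/D$ to $K$ as follows.  On the summand
distinguished for $x=x_{\eta\restr i}$, use $t_x$ and multiply the
result by $k_i$.  On the other summands use zero.  This sends
$\psi f(k_i)$ to $nk_i$ for all $i$, so Lemma~\ref{pair}(2) applies.

In case (b), let $h:D\to K$ send $u_x$ to $k_i$ when
$x=x_{\eta\restr i}$, and let it annihilate the other elements of $I$.
For $\gamma<\beta$, the support of $bf_\gamma$ contains fewer than
$\lambda$ of these $u_x$, by the choice of $\eta$.  So
$h\circ bf_\gamma=^*0$.  Also $h\circ bf=0$, because the $X$-support
of $f(K)$ lies in $X'$.  Thus $h$ extends to $G^\beta[f]$.  It sends
\[
\psi f(k_i)=w_{x_{\eta\restr i}}-w_{x'_{\eta\restr i}}
\]
to $nk_i$, and again Lemma~\ref{pair}(2) applies.

In case (c), we have $\psi f=\psi g$.  This map is not solvable in
$G$, and so it is not solvable in $G^\beta$.  The pivot sets of the
ladders $bf$ have small intersection with its carrier.  By
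Lemma~\ref{persist}, it is not solvable in $G^\beta[f]$ either.

So $f$ defeats the task, and we have the desired contradiction.
\end{proof}

By Lemmas~\ref{negl} and~\ref{scalar}, $\End(G)=R+\Pj(G)$.  The next
lemma shows that the sum is direct.

\begin{la}\label{direct}
$R\cap\Pj(G)=0$, and every element of $\Pj(G)$ is negligible.
\end{la}

\begin{proof}
A non-zero $r\in R$ is one-to-one on $X$, so it is not negligible.
Suppose that it factors through a free group.  We may take that group
to be a quotient of $G$, of rank at most $\chi$, and hence a direct
summand of the group $D$.  Thus $r=\theta\rho$ with $\rho:G\to D$ and
$\theta:D\to G$.

Partition $X$ into two sets $X_1,X_2$ of cardinality $\chi$, and let
$\sigma:D\to RX_1$ be the projection.  Apply Lemma~\ref{scalar} to the
endomorphisms $\rho$ and $\sigma\rho$ of $G$.  We get $r',r''\in R$
such that $\rho-r'$ and $\sigma\rho-r''$ are negligible.  Then
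$\sigma r'-r''$ takes only a small set of values on $X$.  On $X_2$
these values are $-r''x$, so $r''=0$.  On $X_1$ they are
$(r'-r'')x$, so $r'=0$.  Therefore $\rho$ is negligible, and so is
$r=\theta\rho$, a contradiction.

Finally, if $\phi\in\Pj(G)$ and $\phi-r$ is negligible, then
$r\in\Pj(G)$ by Lemma~\ref{negl}.  So $r=0$.
\end{proof}

This establishes part (2) of Theorem~\ref{main}, and only the non-free
rank remains.  Suppose $G=H\oplus V$ with $V$ free.  The projection
onto $V$ belongs to $\Pj(G)$, so by Lemma~\ref{direct} it takes only a
small set of values on $X$.  As $\cf(\chi)>\lambda$, it is constant on
$\chi$ elements of $X$.  Their differences lie in $H$, so $H$ has rank
$\chi$.  Hence $\nfrk(G)=|G|=2^\mu$, which completes the proof of
Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{ags}
M.~Asgharzadeh, M.~Golshani, and S.~Shelah, \emph{Representing a ring
as the endomorphism ring of an abelian group}, arXiv:2609.06577.

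\bibitem{bs}
A.~Blass and S.~Shelah, \emph{Disjoint non-free subgroups of abelian
groups}, arXiv:math/0509406.

\bibitem{cg}
A.~L.~S. Corner and R.~G\"obel, \emph{Prescribing endomorphism
algebras, a unified treatment}, Proc. London Math. Soc. (3)
\textbf{50} (1985), 447--479.

\bibitem{dg-free}
M.~Dugas and R.~G\"obel, \emph{Every cotorsion-free ring is an
endomorphism ring}, Proc. London Math. Soc. (3) \textbf{45} (1982),
319--336.

\bibitem{dg-sep}
M.~Dugas and R.~G\"obel, \emph{Endomorphism rings of separable
torsion-free abelian groups}, Houston J. Math. \textbf{11} (1985),
471--483.

\bibitem{eklof}
P.~C. Eklof, \emph{The structure of $\omega_1$-separable groups},
Trans. Amer. Math. Soc. \textbf{279} (1983), 497--523.

\bibitem{em}
P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules: Set-theoretic
Methods}, revised edition, North-Holland, 2002.

\bibitem{es}
P.~C. Eklof and S.~Shelah, \emph{The Kaplansky test problems for
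$\aleph_1$-separable groups}, Proc. Amer. Math. Soc. \textbf{126}
(1998), 1901--1907.

\bibitem{ghs}
R.~G\"obel, D.~Herden, and S.~Shelah, \emph{Prescribing endomorphism
algebras of $\aleph_n$-free modules}, J. Eur. Math. Soc. \textbf{16}
(2014), 1775--1816.

\bibitem{ms}
M.~Magidor and S.~Shelah, \emph{When does almost free imply free? (For
groups, transversals, etc.)}, J. Amer. Math. Soc. \textbf{7} (1994),
769--830.

\bibitem{saroch}
J.~\v Saroch, \emph{Approximations and Mittag-Leffler conditions: the
tools}, Israel J. Math. \textbf{226} (2018), 737--756.

\bibitem{sing}
S.~Shelah, \emph{A compactness theorem for singular cardinals, free
algebras, Whitehead problem and transversals}, Israel J. Math.
\textbf{21} (1975), 319--349.

\bibitem{reg}
S.~Shelah, \emph{Incompactness in regular cardinals}, Notre Dame J.
Formal Logic \textbf{26} (1985), 195--228.

\bibitem{sep}
S.~Shelah, \emph{If there is an exactly $\lambda$-free abelian group
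then there is an exactly $\lambda$-separable one in $\lambda$}, J.
Symbolic Logic \textbf{61} (1996), 1261--1278.

\bibitem{quite}
S.~Shelah, \emph{Quite free complicated abelian groups, pcf and black
boxes}, Israel J. Math. \textbf{240} (2020), 1--64.

\bibitem{thome}
B.~Thom\'e, \emph{$\aleph_1$-separable groups and Kaplansky's test
problems}, Forum Math. \textbf{2} (1990), 203--212.

\end{thebibliography}

\end{document}
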